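\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Nij}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Darboux Charts and Integrability on Knot Spaces\\ of Manifolds with Vector Cross Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Leung attached an almost K\"ahler knot space to every closed vector cross product, and a holomorphic symplectic isotropic knot space to every Calabi-Yau manifold. We determine the local structure of these spaces.

First we show that every such knot space has Darboux charts, in which branes become linear. This follows from a general Darboux theorem for weak symplectic forms whose coefficients involve derivatives.

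Second we show that, for knots of positive dimension, the almost K\"ahler structure is K\"ahler only in codimension two. Contrary to published statements, it is never integrable for $G_2$- or $Spin(7)$-manifolds.

Third we extend the holomorphic symplectic structure to all complex manifolds with a holomorphic volume form, and we construct Darboux slices for it. In complex dimension at least three we prove that it is not hyperk\"ahler for any metric. This answers a question of Lee and Leung.
\end{abstract}

\tableofcontents

\section{Introduction}

A form $\phi$ of degree $r+1$ on a Riemannian $n$-manifold $M$ is a \textit{vector cross product form} (abbrev. VCP form) if $|\iota_{e_1\wedge\dots\wedge e_r}\phi|=1$ for all orthonormal $e_1,\dots,e_r$. We always take $r\geq2$. By Brown and Gray \cite{BG}, $\phi$ is then a volume form, a $G_2$-form ($r=2$, $n=7$) or a Cayley form ($r=3$, $n=8$). A \textit{brane} is a submanifold of dimension $(n+r-1)/2$ on which $\phi$ vanishes.

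Let $\Sigma$ be a closed oriented manifold of dimension $r-1$ which embeds in $M$. The \textit{knot space} $\K_\Sigma M$ consists of the oriented submanifolds $S\cong\Sigma$ of $M$. It carries the two form
\[
\omega^{\K}(u,v)=\int_S\phi(u,v,\cdot),\qquad u,v\in\Gamma(N_{S/M}).
\]
Lee and Leung \cite[Theorem 2]{LL} proved that, for closed $\phi$, this form and the $L^2$-metric define an almost K\"ahler structure $J^{\K}$, and that branes $C$ give Lagrangians $\K_\Sigma C$. See also \cite{LL2}, and the earlier work of Movshev \cite{Mov} on $G_2$-manifolds. For Calabi-Yau manifolds they obtained a holomorphic symplectic analog \cite[Theorems 3 and 4]{LL}. In this paper we strengthen these structure theorems to normal forms, and we decide when the structures are K\"ahler or hyperk\"ahler.

The form $\omega^{\K}$ is only weakly nondegenerate. Darboux's theorem holds for strong symplectic forms on Banach manifolds \cite{W}, but Marsden \cite{Mar} showed that it can fail for weak ones. The positive results of Bambusi \cite{Bam}, Kumar \cite{Ku} and Pelletier \cite{Pe} have hypotheses under which Moser's vector field has a flow. For $G_2$ and $Spin(7)$ that vector field loses a derivative. Nevertheless we have the following, where $\mathfrak{s}$ is the Fr\'echet space of rapidly decreasing real sequences.

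\begin{theorem}\label{A}
Suppose $\phi$ is a closed VCP form on $M$. Then every $S\in\K_\Sigma M$ has a neighborhood which is symplectomorphic to a neighborhood of the origin in
\[
\Big(\mathfrak{s}\times\mathfrak{s},\ \sum_i dq_i\wedge dp_i\Big).
\]
If $S$ lies in a brane $C_1$, we can arrange that $\K_\Sigma C_1=\{p=0\}$ in this chart. If a second brane $C_2$ meets $C_1$ transversely along $S$, we can arrange at the same time that $\K_\Sigma C_2=\{q=0\}$.
\end{theorem}

For instance, the space of surfaces in a $Spin(7)$-manifold is locally symplectomorphic to the space of knots in $\mathbb{R}^3$.

An almost complex structure is \textit{formally integrable} if its Nijenhuis tensor vanishes. Brylinski \cite{Bry} (for $n=3$) and LeBrun \cite{LeB} proved that $J^{\K}$ is formally integrable when $\phi$ is a volume form. The same conclusion was stated by Verbitsky \cite{V} for torsion-free $G_2$-manifolds, and by Fiorenza and L\^e \cite[Main Theorem]{FL} for every parallel VCP. We show that these two extensions are incorrect, and that no other metric of $L^2$ type repairs them.

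Call a smooth almost complex structure $\J$ on an open set of $\K_\Sigma M$ \textit{pointwise} if each $\J_S$ is a bundle endomorphism of $N_{S/M}$. It may depend on $S$ in any way, even nonlocally. Call it \textit{compatible} if $\omega^{\K}(\cdot,\J\cdot)$ is symmetric and positive definite. The structure $J^{\K}$ has both properties.

\begin{theorem}\label{B}
Suppose $\phi$ is a VCP form on $M$, closed or not. The following are equivalent:

(1) $\phi$ is a volume form;

(2) $J^{\K}$ is formally integrable;

(3) some open set of $\K_\Sigma M$ has a compatible pointwise almost complex structure whose Nijenhuis tensor vanishes at one knot at least.
\end{theorem}

Section \ref{flat} confirms the failure of integrability by a direct calculation in the flat torus $T^7$.

\bigskip

In the complex setting, let $M$ have complex dimension $n\geq3$ and a holomorphic volume form $\Omega$, and let $\dim\Sigma=n-2$. Let $\mathcal{R}$ be the space of totally real embeddings $f:\Sigma\to M$. We put
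\[
T_f=f_*T\Sigma\oplus Jf_*T\Sigma,\qquad E_f=f^*TM/T_f,\qquad
\Omega^{\K}(u,v)=\int_\Sigma f^*\big(\Omega(u,v,\cdot)\big).
\]
When $M$ is K\"ahler, let $\mathcal{I}\subset\mathcal{R}$ be the set of isotropic embeddings. The \textit{isotropic knot space} $\hat\K_\Sigma M$ is the quotient of $\mathcal{I}$ by deformations in the directions $\mathcal{D}_f=\Gamma(T_f)$. Its tangent spaces are taken to be $\Gamma(E_f)$.

In \cite[section 5.1]{LL}, $\Omega^{\K}$ is shown to be holomorphic symplectic when $M$ is Calabi-Yau and $b_1(\Sigma)=0$. The last condition excludes threefolds, for which a modified construction is sketched there. The quotient is treated formally in \cite{LL}. Since the Frobenius theorem is unavailable here, we interpret a structure on the quotient as a structure on the spaces $\Gamma(E_f)$ which is invariant along $\mathcal{D}$, as one does for foliations. The definitions are in section \ref{transverse}.

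\begin{theorem}\label{C}
Suppose $M$ is any complex $n$-manifold with a holomorphic volume form, $n\geq3$, and $\Sigma$ is any closed oriented $(n-2)$-manifold.

(1) The form $\Omega^{\K}$ is nondegenerate on $\Gamma(E_f)$. Both $\Omega^{\K}$ and $J$ are invariant along $\mathcal{D}$.

(2) Through every $f\in\mathcal{R}$ there is a complex submanifold $\mathcal{S}$, complementary to $\mathcal{D}$ at each of its points, with a holomorphic chart in which $\Omega^{\K}$ is constant. In particular $(\mathcal{S},\Omega^{\K})$ has a flat hyperk\"ahler metric.

(3) Suppose $f(\Sigma)\subset C$, where $C$ is a complex hypersurface (resp. a real analytic totally real $n$-manifold with $\re\Omega|_C=0$). Then we can arrange that the members of $\mathcal{S}$ with image in $C$ form a linear $J$-complex (resp. $K$-complex) Lagrangian in this chart.
\end{theorem}

Part (3) covers the Neumann and Dirichlet branes of \cite{LL}. Lee and Leung ask in \cite[section 4]{LL} whether $\hat\K_\Sigma M$ is hyperk\"ahler. If $n=2$ and $\Sigma$ is a point, it is the hyperk\"ahler surface $M$ itself. In every higher dimension the answer is negative, although each slice is hyperk\"ahler.

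\begin{theorem}\label{D}
Suppose $M$ is a K\"ahler $n$-fold with a holomorphic volume form, $n\geq3$, and $\mathcal{U}\subset\mathcal{I}$ is open and nonempty. There is no invariant family of continuous seminorms $\|\cdot\|_f$ on $\Gamma(E_f)$, $f\in\mathcal{U}$, satisfying
\[
|\re\Omega^{\K}(u,v)|\leq C_f\|u\|_f\|v\|_f
\]
for some constants $C_f$. In particular, no metric makes $(\hat\K_\Sigma M,\Omega^{\K})$ hyperk\"ahler, even locally.
\end{theorem}

No regularity in $f$ is assumed. The theorem also shows that the $L^2$-metric does not descend to $\hat\K_\Sigma M$. Thus the further assertion in \cite[section 5.1]{LL}, that $\Omega^{\K}$ is a $1$-fold complex VCP on the quotient, cannot hold. The table summarizes the results for closed forms.
\[
\begin{tabular}{|l||l|l|}\hline
Form on $M$ & Darboux charts & Metric structure\\\hline\hline
Volume form & yes & formally K\"ahler \cite{Bry,LeB}\\\hline
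$G_2$- or Cayley form & yes & never K\"ahler for pointwise $\J$\\\hline
Holomorphic volume form & yes, on slices & never hyperk\"ahler ($n\geq3$)\\\hline
\end{tabular}
\]

\section{Darboux Charts on Knot Spaces}

We first write $\omega^{\K}$ in a chart. We then prove a Darboux theorem on scales of Banach spaces and deduce theorem \ref{A} from it.

\subsection{Graph Charts}

Fix a knot $S$, and put $k=r-1=\dim S$ and $N=N_{S/M}$. A tubular neighborhood identifies the knots near $S$ with graphs of small sections $y\in\Gamma(N)$. Tangent vectors are then sections of $N$, regarded as vertical vector fields, and
\[
\omega^{\K}_y(u,v)=\int_S\theta_y(u,v),\qquad
\theta_y(u,v)=y^*\big(\phi(u,v,\cdot)\big)\in\Omega^k(S).
\]
The form $\theta_y$ is $C^\infty(S)$-bilinear, and its value at $x\in S$ is a smooth function of the $1$-jet of $y$ at $x$. For a VCP form it is nondegenerate on each fiber of $N$. We write $D_u$ for the derivative with respect to $y$, at $y=0$, in the direction $u$.

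\begin{lemma}\label{dtheta}
For $u,v,w\in\Gamma(N)$ we have
\[
\sum_{cyc}(D_u\theta)(v,w)=(d\phi)(u,v,w,\cdot)|_S+d\big(\phi(u,v,w,\cdot)|_S\big).
\]
\end{lemma}

\begin{proof}
Pull $\phi$ back by $(t,x)\mapsto y_t(x)$, where $y_t=t_1u+t_2v+t_3w$. Since $\deg\phi=k+2$, the pullback is
\[
\sum_{cyc}dt_2\wedge dt_3\wedge\theta_{y_t}(v,w)+dt_1\wedge dt_2\wedge dt_3\wedge y_t^*\big(\phi(u,v,w,\cdot)\big).
\]
Apply $d$ and take the coefficient of $dt_1\wedge dt_2\wedge dt_3$ at $t=0$.
\end{proof}

Integrating over $S$ recovers the fact that $\omega^{\K}$ is closed when $\phi$ is. The exact term, which disappears in the integral, will be the obstruction in theorem \ref{B}.

\subsection{A Darboux Theorem without Loss of Derivatives}

Let $H$ be a real Hilbert space with norm $|\cdot|$ and an orthogonal complex structure $J$. Suppose $H$ is the orthogonal sum of closed $J$-invariant subspaces $H_0,H_1,\dots$. Let $\Delta_j$ be the projection to $H_j$ and let $P_j=\sum_{i<j}\Delta_i$. For $s\geq1$ we define
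\[
B^s=\Big\{y\in H:\ \|y\|_s=\sum_j2^{js}|\Delta_jy|<\infty\Big\},\qquad B^\infty=\bigcap_sB^s .
\]
Write $\mathcal{L}(H)$ for the bounded operators on $H$. Since $\sum_{i\leq j}2^{is}\leq2\cdot2^{js}$, every $W\in\mathcal{L}(H)$ satisfies
\begin{equation}\label{key}
\|P_{j+1}W\Delta_jy\|_s\leq2\,\|W\|\,2^{js}|\Delta_jy| .
\end{equation}

\begin{proposition}\label{darboux}
Let $U$ be a ball about $0$ in $B^\sigma$, $\sigma\geq1$. Let $a:U\to\mathcal{L}(H)$ be a smooth map with skew-adjoint values, with each derivative bounded, and with $a(0)=J$. Suppose that $\omega_y(u,v)=\langle a(y)u,v\rangle$ is a closed form on $U$, and put $\omega_0=\langle J\cdot,\cdot\rangle$.

Then there is a diffeomorphism $\Phi:V\to V'$ between neighborhoods of $0$ in $B^\sigma$ such that $\Phi(0)=0$ and $\Phi^*\omega=\omega_0$. It restricts to a diffeomorphism $V\cap B^s\to V'\cap B^s$ for every $\sigma\leq s\leq\infty$.

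Suppose further that we are given finitely many closed subspaces $L\subset H$, each preserved by all $\Delta_j$, with $JL=L^\perp$ and with $\omega$ restricting to zero on $U\cap L$. Then we can arrange that $\Phi(V\cap L)=V'\cap L$ for each of them.
\end{proposition}

We use Moser's homotopy method \cite{Mos}, together with Nash's idea \cite{Na} of letting a smoothing operator vary with time. Here the smoothing is applied by pulling back the form, so all the intermediate forms are closed.

\bigskip

\begin{proof}
\textit{Step 1: the homotopy.} Put $b=a-J$ and $\beta=\omega-\omega_0$. Shrink $U$ so that $\|b\|\leq1/2$. For $t\in[j,j+1]$ we set
\[
Q_t=P_j+(t-j)\Delta_j,\qquad\omega^t=\omega_0+Q_t^*\beta .
\]
The operator $Q_t$ has norm at most one on $H$ and on $B^\sigma$, and $\omega^0=\omega_0$. The form $\omega^t$ is represented by the invertible operator $a_t(y)=J+Q_tb(Q_ty)Q_t$. As $\beta$ is closed, Cartan's formula gives
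\[
\frac{d}{dt}\omega^t=d\alpha_t,\qquad\alpha_t(y)(v)=\beta_{Q_ty}(\Delta_jy,Q_tv).
\]
The solution of $\iota_{X_t}\omega^t=-\alpha_t$ is
\[
X_t(y)=R_t(y)\Delta_jy,\qquad R_t(y)=-a_t(y)^{-1}Q_t\,b(Q_ty).
\]
We have $R_t(0)=0$, and each derivative of $R_t:U\to\mathcal{L}(H)$ is bounded uniformly in $t$. Since $a_t(y)$ commutes with $P_{j+1}$, we also have $R_t=P_{j+1}R_t$. By (\ref{key}), $X_t$ is a smooth vector field on $U$. Its flow $F_j$ from time $j$ to time $j+1$ satisfies $F_j^*\omega^{j+1}=\omega^j$ wherever it is defined.

\textit{Step 2: one unit of time.} Consider the following equation in $\mathcal{L}(H)$, with parameter $z\in B^\sigma$:
\[
\dot W=R_t(z+P_{j+1}W\Delta_jz)\,(1+\Delta_jW),\qquad W(j)=0 .
\]
Restrict to $\|W\|<1$ and $\|z\|_\sigma<\delta$, with $\delta$ small. By (\ref{key}) the right side is $O(\|z\|_\sigma)$ and each of its derivatives in $(W,z)$ is bounded, uniformly in $j$ and $t$. So for some $\delta$ independent of $j$, the solution exists on $[j,j+1]$. Put $W_j(z)=W(j+1)$. Then $W_j(0)=0$, and Gronwall's inequality bounds each derivative of $W_j$ uniformly in $j$.

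The solution satisfies $W=P_{j+1}W$. Hence $z+W(t)\Delta_jz$ is an integral curve of $X_t$, and
\[
F_j(z)=z+W_j(z)\Delta_jz .
\]

\textit{Step 3: the infinite composition.} For small $y\in B^\sigma$ we solve the system
\begin{equation}\label{system}
z_j=y+\sum_{i<j}P_{i+1}W_i(z_i)\Delta_iy,\qquad j\geq0,
\end{equation}
for $z=(z_j)\in\ell^\infty(B^\sigma)$. By Taylor's formula and the uniform bounds of step 2, the map $z\mapsto(W_i(z_i))_i$ is smooth from the $\delta$-ball to $\ell^\infty(\mathcal{L}(H))$. By (\ref{key}), the right side of (\ref{system}) is then a smooth map of $(y,z)$ into $\ell^\infty(B^\sigma)$. Its $z$-derivative vanishes at $(0,0)$. The implicit function theorem gives a smooth solution $z(y)$ with $z(0)=0$.

Since $z_j-y\in P_jH$, we have $\Delta_jz_j=\Delta_jy$. Therefore $z_0=y$ and $z_{j+1}=F_j(z_j)$. By step 1,
\begin{equation}\label{finite}
z_j^*\omega^j=\omega_0\quad\text{for every }j.
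\end{equation}
We define
\[
A(y)=1+\sum_{i\geq0}P_{i+1}W_i(z_i(y))\Delta_i,\qquad\Phi(y)=A(y)y .
\]
By (\ref{key}), the strongly convergent sum $(W_i)\mapsto\sum P_{i+1}W_i\Delta_i$ is a linear map $\ell^\infty(\mathcal{L}(H))\to\mathcal{L}(B^s)$ of norm at most $2$, for every $s\geq1$. So there is a single neighborhood of $0$ in $B^\sigma$ on which, for every finite $s\geq 1$,
\begin{equation}\label{Abound}
A\text{ is smooth into }\mathcal{L}(B^s)\quad\text{and}\quad\|A(y)-1\|_{\mathcal{L}(B^s)}\leq1/2 .
\end{equation}
The same estimate shows that $z_j(y)\to\Phi(y)$ and $Dz_j(y)u\to D\Phi(y)u$ in $B^\sigma$, as partial sums of absolutely convergent series. Also $P_j\to1$ strongly on $B^\sigma$, with norm at most one. We may therefore let $j\to\infty$ in (\ref{finite}), and we obtain $\Phi^*\omega=\omega_0$.

\textit{Step 4: the inverse.} As $D\Phi(0)=1$, the map $\Phi$ is a diffeomorphism $V\to V'$ of small neighborhoods in $B^\sigma$. Its inverse satisfies
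\[
\Phi^{-1}(x)=A\big(\Phi^{-1}(x)\big)^{-1}x .
\]
By (\ref{Abound}), this formula and $\Phi(y)=A(y)y$ show that both maps preserve $B^s$ and are smooth in its norm, for all $s\geq\sigma$. Hence they are also smooth on $B^\infty$.

\textit{Step 5: Lagrangians.} Let $y\in U\cap L$. Since $L\cap B^\sigma$ is dense in $L$, the hypothesis gives $b(y)L\subset JL$. The operator $Q_t$ preserves $L$ and $JL$, so the Neumann series shows that $a_t(y)^{-1}$ maps $JL$ to $L$. Thus $X_t(y)\in L$. It follows that every $F_j$, and hence $\Phi$, maps points of $L$ to $L$. By the inverse function theorem in $L\cap B^\sigma$, the restriction of $\Phi$ is a local diffeomorphism of this subspace at $0$. Shrinking $V$ gives $\Phi(V\cap L)=V'\cap L$.
\end{proof}

\subsection{Normal Forms for Knots and Branes}

\begin{proof}[Proof of theorem \ref{A}]
Fix a volume form $\nu$ on $S$. Choose a metric and an orthogonal complex structure $J$ on $N$ with $\theta_0(u,v)=\langle Ju,v\rangle\nu$, and choose a unitary connection $\nabla$. Let $H=L^2(N)$, and let $H_j$ be spanned by the eigensections of $1+\nabla^*\nabla$ with eigenvalues in $[4^j,4^{j+1})$.

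The Sobolev spaces satisfy $W^{s+1,2}\subset B^s\subset W^{s,2}$. Hence $B^\infty=\Gamma(N)$, and $B^\sigma\subset C^1$ if we fix $\sigma>k/2+1$. In the graph chart, $\omega^{\K}_y(u,v)=\langle a(y)u,v\rangle_H$, where $a(y)$ is multiplication by a smooth function of $(x,y(x),\nabla y(x))$. On a small ball in $B^\sigma$ these jets stay in a compact set. So $a$ is smooth into $\mathcal{L}(H)$, with each derivative bounded. The form is closed on smooth sections, hence on the ball by density. Proposition \ref{darboux} with $s=\infty$ gives a chart in which $\omega^{\K}=\omega_0$.

Take a unitary eigenbasis $\varepsilon_i$, ordered by eigenvalue, and write $y=\sum(q_i\varepsilon_i+p_iJ\varepsilon_i)$. By Weyl's law the $i$-th eigenvalue is comparable to $i^{2/k}$. Hence $(q,p)$ identifies $\Gamma(N)$ with $\mathfrak{s}\times\mathfrak{s}$, and $\omega_0=\sum dq_i\wedge dp_i$.

Now suppose that one or two branes are given. The bundles $L_l=TC_l|_S/TS$ are isotropic for $\theta_0$ and have half the rank of $N$. If there are two, they are complementary. We can therefore choose the metric and $J$ so that $N=L_1\otimes\mathbb{C}$, with $L_2=JL_1$ when $C_2$ is given. We take $\nabla$ to be the complexification of a metric connection on $L_1$, and we take $\varepsilon_i\in\Gamma(L_1)$.

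We also choose the tubular neighborhood so that $C_l$ corresponds to $L_l$. To do so, fix a retraction onto $S$. Locally over $S$ there are fiberwise maps to $N$ which vanish on $S$, have the identity as normal derivative, and send $C_l$ into $L_l$. These conditions are convex, so a partition of unity on $S$ gives a global such map.

Then $\K_\Sigma C_l$ is $\Gamma(L_l)$ in the graph chart, and $\omega^{\K}$ vanishes on it. The last part of proposition \ref{darboux}, applied to $L^2(L_l)$, finishes the proof.
\end{proof}

\bigskip

Remark: The proof does not use the metric of $M$. It applies to any closed $(r+1)$-form, at any knot where $\theta_0$ is fiberwise nondegenerate. For a volume form, $\theta_y$ contains no derivatives of $y$, and Moser's argument in each fiber of $N$ would suffice. For $G_2$ and $Spin(7)$ no fiberwise change of coordinates can work. Indeed it would carry the constant $J$ to a compatible pointwise integrable structure, against theorem \ref{B}.

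\section{Complex Structures on Knot Spaces}

In this section we prove theorem \ref{B}. In a graph chart, evaluating on constant vector fields gives the following formula for the Nijenhuis tensor of $\J$ at $S$:
\begin{equation}\label{nij}
\Nij(u,v)=(D_{\J u}\J)v-(D_{\J v}\J)u+\J(D_v\J)u-\J(D_u\J)v .
\end{equation}

\subsection{\label{flat}A Flat Example}

Write $\mathbb{R}^7=\mathbb{R}e_1\oplus\mathbb{C}^3$, with $z^1=x^2+ix^3$, $z^2=x^4+ix^5$ and $z^3=x^6-ix^7$. The standard $G_2$-form is
\begin{align}
\phi&=dx^{123}+dx^{145}-dx^{167}+dx^{246}+dx^{257}+dx^{347}-dx^{356}\nonumber\\
&=dx^1\wedge\frac i2\sum_j dz^j\wedge d\bar z^j+\re(dz^1\wedge dz^2\wedge dz^3).\label{g2}
\end{align}
Let $S$ be the $x^1$-circle in $T^7$. On the graph of $y$, the structure $J^{\K}$ is the cross product with the unit tangent $(e_1+y')/|e_1+y'|$, taken modulo that tangent. Differentiating at $y=0$ gives
\[
(D_uJ^{\K})v=(u'\times v)^\perp,
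\]
where $\perp$ is the projection to $e_1^\perp$. Take $u=h(x^1)e_2$ and $v=e_4$. We have $e_2\times e_4=e_6$, $e_3\times e_4=e_7$, $J^{\K}e_2=e_3$ and $J^{\K}e_6=-e_7$. So (\ref{nij}) gives
\[
\Nij(he_2,e_4)=h'\,e_3\times e_4-h'J^{\K}(e_2\times e_4)=2h'e_7 .
\]
This is nonzero for nonconstant $h$, although $\phi$ is parallel.

\bigskip

Remark: The term $(u'\times v)^\perp$ comes from the turning of the tangent line. In dimension three it vanishes, since the product of two normal vectors is tangent. Fiorenza and L\^e \cite{FL2} found a curvature obstruction to the twistor theorem used in \cite{V}. The present obstruction is different, as it occurs on flat manifolds.

\subsection{The Obstruction for $G_2$ and $Spin(7)$}

We extend all tensors complex linearly. On an almost Hermitian manifold, it is classical that the skew part of the Nijenhuis tensor determines the $(3,0)$-part of $d\omega$. For a pointwise structure we can run this calculation on $\theta$, before integrating over $S$.

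\begin{proposition}\label{obstruction}
Let $\J$ be compatible and pointwise near $S$, and let $F\subset N\otimes\mathbb{C}$ be the $i$-eigenbundle of $\J_S$. For $u,v,w\in\Gamma(F)$ we have
\begin{equation}\label{cyc}
\sum_{cyc}\theta_0(\Nij(u,v),w)=4\,(d\phi)(u,v,w,\cdot)|_S+4\,d\big(\phi(u,v,w,\cdot)|_S\big).
\end{equation}
If $\Nij$ vanishes at $S$, then $\phi(u,v,w,\cdot)|_S=0$ for all such $u,v,w$.
\end{proposition}

\begin{proof}
The operator $D_u\J$ anticommutes with $\J$, so it maps $\Gamma(F)$ to $\Gamma(\bar F)$. Hence (\ref{nij}) becomes
\[
\Nij(u,v)=2i\big((D_u\J)v-(D_v\J)u\big).
\]
Put $T(u;v,w)=\theta_0((D_u\J)v,w)$. The left side of (\ref{cyc}) is then
\[
2i\sum_{cyc}\big(T(u;v,w)-T(u;w,v)\big).
\]
By compatibility, $\theta_y(\J_yv,w)+\theta_y(v,\J_yw)$ has integral zero. Since $\J_y$ is pointwise, this remains true after multiplication by any function on $S$. So the expression itself vanishes. Differentiating it in the direction $u$ gives
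\[
T(u;v,w)-T(u;w,v)=-2i\,(D_u\theta)(v,w).
\]
Now (\ref{cyc}) follows from lemma \ref{dtheta}.

Suppose $\Nij=0$ at $S$. Comparing (\ref{cyc}) for $hu$ and for $u$, we get $dh\wedge\phi(u,v,w,\cdot)|_S=0$ for every $h\in C^\infty(S)$. A $(k-1)$-form on a $k$-manifold with this property is zero.
\end{proof}

\begin{lemma}\label{linear}
Let $\J$ be any complex structure on the real vector space $\mathbb{C}^3$ compatible with $\vartheta=\frac i2\sum dz^j\wedge d\bar z^j$. Then $\re(dz^1\wedge dz^2\wedge dz^3)$ is nonzero on the $i$-eigenspace $F$ of $\J$.
\end{lemma}

\begin{proof}
For $0\neq u=\xi-i\J\xi\in F$ we have
\[
\sum_j|dz^j(u)|^2-\sum_j|d\bar z^j(u)|^2=-2i\,\vartheta(u,\bar u)=4\,\vartheta(\xi,\J\xi)>0 .
\]
So the $dz^j$ form a basis of $F^*$, and $d\bar z=Z\,dz$ on $F$ for a matrix $Z$ of norm less than one. On $F$ our form equals $\frac12(1+\det Z)\,dz^1\wedge dz^2\wedge dz^3$, and $|\det Z|<1$.
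\end{proof}

\bigskip

\begin{proof}[Proof of theorem \ref{B}]
The implication (1)$\Rightarrow$(2) is the theorem of LeBrun \cite{LeB} quoted in the introduction, and (2)$\Rightarrow$(3) is immediate. Suppose that (3) holds at $S$ and (1) fails. Then $\phi$ is a $G_2$-form or a Cayley form.

Fix $x\in S$ and an oriented orthonormal basis $e_1$, or $e_1,e_2$, of $T_xS$. In the first case put $\psi=\phi_x$. In the second case put $\psi=\phi_x(\cdot,\cdot,\cdot,e_2)$ on $e_2^\perp$. In both cases $\psi$ is a VCP form of degree three on a seven dimensional space, so it is isometric to (\ref{g2}). Since $G_2$ is transitive on $S^6$, we may take $e_1$ as the first basis vector. Then $N_x=\mathbb{C}^3$, the form $\theta_0$ is $\vartheta$ times the volume element of $S$, and $\psi|_{N_x}=\re(dz^1\wedge dz^2\wedge dz^3)$.

Multiplying sections by cutoff functions shows that $\vartheta(\cdot,\J_S\cdot)$ is symmetric and nonnegative on $N_x$. It is nondegenerate, hence positive definite. So $\psi|_{F_x}\neq0$ by lemma \ref{linear}. But proposition \ref{obstruction} gives $\psi|_{F_x}=0$, a contradiction.
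\end{proof}

\section{Isotropic Knot Spaces}

In this section $k=n-2=\dim\Sigma$. We regard $(TM,J)$ as a complex vector bundle, on which $\Omega$ is complex multilinear. We first explain invariance along $\mathcal{D}$ and construct the slices. Then we show that no invariant metric controls $\Omega^{\K}$.

\subsection{\label{transverse}Holomorphic Darboux Slices}

Call a smooth path $f_t$ in $\mathcal{R}$ \textit{leafwise} if $\partial_tf_t\in\mathcal{D}_{f_t}$. These are the directions of the formal complexification of $Diff(\Sigma)$, studied in the middle dimension by Lotay and Pacini \cite{LP}. Write $F(t,x)=f_t(x)$. The path is leafwise exactly when there is a complex vector field
\[
Z=\partial_t-\sum_a\xi^a(t,x)\,\partial_{x^a}
\]
which kills the components $F^j$ of $F$ in holomorphic coordinates. This field is unique, as $f_t$ is totally real. It kills all holomorphic functions of $F$. Hence it acts componentwise on sections of $F^*TM$, independently of the coordinates. It preserves sections of $T_{f_t}$, since $Z\partial_{x^a}F=[Z,\partial_{x^a}]F$. So it acts on sections of $E_{f_t}$.

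\begin{definition}
A smooth family $u_t\in\Gamma(E_{f_t})$ along a leafwise path is \textbf{parallel} if $Zu=0$ in $E_{f_t}$. An endomorphism is \textbf{invariant} if it preserves parallel families. A form or a seminorm is \textbf{invariant} if its values on parallel families are independent of $t$.
\end{definition}

Suppose $f_{t,s}$ is a smooth family which is leafwise in $t$ for each $s$. Differentiating $ZF=0$ in $s$ shows that
\begin{equation}\label{variation}
u_t=\partial_sf_{t,s}|_{s=0}\mod T_{f_{t,0}}
\end{equation}
is parallel. The curve $s\mapsto[f_{t,s}]$ in the quotient does not depend on $t$. So any metric on the quotient must give all the vectors (\ref{variation}) the same length. For theorem \ref{D} we need only this consequence of invariance, and only for families $f_{t,s}$ inside $\mathcal{U}$.

\bigskip

\begin{proof}[Proof of theorem \ref{C}]
(1) The expression $\theta(u,v)=f^*(\Omega(u,v,\cdot))$ defines a nowhere vanishing section of $\Lambda^2E_f^*\otimes\Lambda^kT^*\Sigma$, and $E_f$ has rank two. Using cutoff functions, we see that $\Omega^{\K}$ is nondegenerate on $\Gamma(E_f)$. The structure $J$ is invariant because $Z$ is complex linear.

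Let $u,v$ be parallel, and lift them to $F^*TM$. Consider the $k$-form $\kappa=F^*(\Omega(u,v,\cdot))$ on $[0,1]\times\Sigma$. Locally $\kappa=\sum_I\Omega(u,v,\partial_I)\,dF^I$. Since $Z$ kills the $F^j$ and the coefficients of $\Omega$,
\[
\iota_Zd\kappa=F^*\big(\Omega(Zu,v,\cdot)+\Omega(u,Zv,\cdot)\big).
\]
In each term, $k+1$ arguments lie in the rank $k$ bundle $T_{f_t}$. So the right side vanishes. As $d\kappa$ has top degree and $Z$ has no zeros, $d\kappa=0$. By Stokes' theorem, $\Omega^{\K}(u_t,v_t)$ is constant.

(2) Cover $f(\Sigma)$ by finitely many holomorphic charts $z_\alpha$, and take a subordinate partition of unity $\chi_\alpha$ on $\Sigma$. For $q$ near $f(x)$ put
\[
\ell_x(q)=\sum_\alpha\chi_\alpha(x)\,(dz_\alpha)_{f(x)}^{-1}\big(z_\alpha(q)-z_\alpha(f(x))\big)\in T_{f(x)}M .
\]
This map is holomorphic in $q$. It vanishes at $f(x)$, and its derivative there is the identity. The inverses of the $\ell_x$ form a smooth, fiberwise holomorphic map $e$ from a neighborhood of the zero section of $f^*TM$ to $M$. The map $y\mapsto e\circ y$ is a chart for the usual complex structure on the mapping space (cf. \cite{Lem}).

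Choose a complex complement $E$ to $T_f$ in $f^*TM$, and let
\[
\mathcal{S}=\{e\circ y:\ y\in\Gamma(E)\text{ is }C^1\text{-small}\}.
\]
Let $\zeta,u,v\in E_x$, with $\zeta$ small. Lift a basis $\xi_1,\dots,\xi_k$ of $T_x\Sigma$ to vectors $\tilde\xi_a\in T_\zeta E$. The number $(e^*\Omega)_\zeta(u,v,\tilde\xi_1,\dots,\tilde\xi_k)$ does not depend on the lifts, because any three vertical vectors are dependent over $\mathbb{C}$. In local coordinates it equals
\[
\Omega_{e(x,\zeta)}(\partial_\zeta e\cdot u,\ \partial_\zeta e\cdot v,\ \partial_{\xi_1}e,\dots,\partial_{\xi_k}e),
\]
which is holomorphic in $\zeta$. Therefore on $\mathcal{S}$ we have
\[
\Omega^{\K}_y(u,v)=\int_\Sigma\rho(y)\,\theta(u,v),
\]
where $\rho$ is a smooth, fiberwise holomorphic function equal to $1$ on the zero section of $E$. Since $\rho(y)\neq0$, the vertical planes along $e\circ y$ are complementary to $T_{e\circ y}$. So $\mathcal{S}$ is everywhere complementary to $\mathcal{D}$.

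Near the zero section define
\[
\Psi(\zeta)=\lambda(\zeta)\,\zeta,\qquad\lambda(\zeta)=\Big(2\int_0^1\tau\rho(\tau\zeta)\,d\tau\Big)^{1/2},\qquad\lambda(0)=1 .
\]
With $\mathcal{E}$ the holomorphic Euler field of the fiber, the fiberwise Jacobian of $\Psi$ is
\[
\lambda^2+\tfrac12\mathcal{E}(\lambda^2)=\int_0^1\frac{d}{d\tau}\big(\tau^2\rho(\tau\zeta)\big)\,d\tau=\rho(\zeta).
\]
So $\Psi\circ y$ is a holomorphic chart on $\mathcal{S}$ in which $\Omega^{\K}$ is the constant form $\int_\Sigma\theta$.

Choose a volume form $\nu$ on $\Sigma$ and a Hermitian metric on $E$. Rescale the metric so that $|\theta/\nu|=1$ on unitary frames. This reduces the structure group of $E$ to $SU(2)=Sp(1)$. The constant metric $\int\langle u,v\rangle\nu$ on $\Gamma(E)$ is then hyperk\"ahler, with $\Omega^{\K}=\omega_I-i\omega_K$.

(3) Choose the charts $z_\alpha$ so that $C$ is a complex hyperplane (resp. $\mathbb{R}^n$) in each of them. Then $\ell_x$ maps $C$ into $T_{f(x)}C$, so $e^{-1}(C)=f^*TC$ near the zero section. The members of $\mathcal{S}$ with image in $C$ are thus the small sections of $L=E\cap f^*TC$.

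If $C$ is a hypersurface, then $T_f\subset f^*TC$ and $L$ is a complex line bundle. The radial map $\Psi$ preserves $L$, and $\Gamma(L)$ is a $J$-complex Lagrangian.

In the other case, take $L$ to be a complement to $T\Sigma$ in $f^*TC$. Take $E=L\oplus JL$, with a metric complexified from $L$. Since $\Omega$ is purely imaginary on $C$, both $\theta$ and $\rho\theta$ are purely imaginary on $L$. So $\rho$ and $\lambda$ are real on $L$, and $\Psi$ preserves $L$. The subspace $\Gamma(L)$ is Lagrangian for $\omega_I$ and $\omega_J$, that is, it is a $K$-complex Lagrangian.
\end{proof}

\bigskip

Remark: For a K\"ahler threefold $\mathcal{I}=\mathcal{R}$, so the slices consist of isotropic knots. For $n\geq4$ they need not lie in $\mathcal{I}$, but part (1) restricts to $\mathcal{I}$. We do not claim that the slices are charts for the quotient topology.

\subsection{Nonexistence of Hyperk\"ahler Metrics}

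The mechanism is easiest to see in $M=(\mathbb{C}/2\pi\mathbb{Z})\times\mathbb{C}^2$, with $\Omega=dz\wedge dw_1\wedge dw_2$. The loops $f_t(x)=(x+it,0)$ form a leafwise path. The sections $u_m=e^{imz}\partial_{w_1}$ and $v_m=e^{-imz}\partial_{w_2}$ are parallel, and $\Omega^{\K}(u_m,v_m)=2\pi$. Measured on $f_1$, the length of $u_m$ decays exponentially in $m$. Measured on $f_0$, the length of $v_m$ grows at most polynomially. So no invariant norm bounds $\Omega^{\K}$.

In general we localize these sections by Gaussian factors, much as in H\"ormander's proof of nonsolvability \cite{Ho}. We must also keep all the knots isotropic, and for this we use Moser's argument in the following form. Let $\omega$ be the K\"ahler form of $M$.

\begin{lemma}\label{moser}
Let $B\subset\mathbb{C}^k$ be a ball and let $B'\subset B$ be compact. Let $j_0$ embed $B$ in a coordinate ball of $M$, with $j_0^*\omega$ symplectic. Suppose $j$ is $C^1$-close to $j_0$ and equals $j_0$ outside $B'$. Then there is a diffeomorphism $\psi_j$ of $B$, supported in $B'$, with $(j\psi_j)^*\omega=j_0^*\omega$.

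It depends smoothly on parameters, and it fixes every point where $j$ and $j_0$ have the same $1$-jet. If $j\to j_0$ in $C^{l+1}$, $l\geq1$, then $\psi_j\to id$ in $C^l$.
\end{lemma}

\begin{proof}
Write $\omega=d\alpha$ on the coordinate ball. The forms $\omega_t=(1-t)j_0^*\omega+tj^*\omega$ are symplectic. Let $\psi_j$ be the time one flow of the field $X_t$ defined by $\iota_{X_t}\omega_t=j_0^*\alpha-j^*\alpha$. This field is a smooth function of the $1$-jet of $j$, and it vanishes where that jet agrees with the jet of $j_0$. All the assertions follow.
\end{proof}

\bigskip

We also need to place a small piece of the knot in a complex submanifold. The next lemma is proved after the theorem.

\begin{lemma}\label{dense}
Every nonempty open set $\mathcal{U}\subset\mathcal{I}$ contains an $f$ such that some nonempty open subset of $f(\Sigma)$ lies in a complex submanifold of complex dimension $k$.
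\end{lemma}

\begin{proof}[Proof of theorem \ref{D}]
Suppose the seminorms exist, and take $f$ as in lemma \ref{dense}. There are holomorphic coordinates $(z,w)\in\mathbb{C}^k\times\mathbb{C}^2$ in which $f(\Sigma)$ is given near the origin by
\[
w=0,\qquad z=x+ig(x),\qquad x\in\mathbb{R}^k,\quad g=O(|x|^2).
\]
Let $B$ be a small ball about $0$ in $\{w=0\}$, and let $\Sigma_0=B\cap f(\Sigma)$. We identify $\Sigma_0$ with its preimage in $\Sigma$. Put
\[
h_\pm(z)=\pm iz_1-c\sum_az_a^2 .
\]
On $\Sigma_0$ we have $\re h_\pm=\mp g_1-c|x|^2+c|g|^2$. Taking $c$ large and then $B$ small, we get
\begin{equation}\label{phase}
\re h_\pm\leq-|x|^2\quad\text{on }\Sigma_0 .
\end{equation}
Choose $\chi\in C_c^\infty(B)$ equal to $1$ on an open neighborhood $O$ of $0$. We define sections of $E_f$, supported in $\Sigma_0$, by
\[
u_m=\chi e^{mh_+}\partial_{w_1},\qquad v_m=\chi e^{mh_-}\partial_{w_2}.
\]

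\textit{The pairing.} We have
\[
\Omega^{\K}(u_m,v_m)=\int\chi^2\,e^{-2mc\sum z_a^2}\,\mu(x)\,dx,
\]
where $\mu$ is smooth and $\mu(0)\neq0$. Substitute $x=\xi/\sqrt m$. By (\ref{phase}) and dominated convergence,
\begin{equation}\label{pairing}
m^{k/2}\,\Omega^{\K}(u_m,v_m)\longrightarrow\mu(0)\int_{\mathbb{R}^k}e^{-2c|\xi|^2}d\xi\neq0 .
\end{equation}
After multiplying all $v_m$ by one constant, we may assume that this limit is real.

\textit{The length of $v_m$.} A continuous seminorm is bounded by a multiple of some $C^l$-norm. So (\ref{phase}) gives $\|v_m\|_f=O(m^l)$ for some $l$.

\textit{The length of $u_m$.} On the K\"ahler manifold $B$, choose a Hamiltonian vector field $X$ with compact support in $O$ and with $X(0)=\partial/\partial(\operatorname{Im}z_1)$. Let $\gamma_t$ be its flow. Let $f_t$ be $\gamma_t$ on $\Sigma_0$ and $f$ elsewhere. For small $\tau>0$, the maps $f_t$ with $0\leq t\leq\tau$ are isotropic embeddings in $\mathcal{U}$.

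Near $0$ the function $\re h_+$ strictly decreases along the flow. Away from $0$ it is bounded above on $\Sigma_0$ by a negative constant, by (\ref{phase}). So we can fix $\tau$ and $\delta>0$ such that
\begin{equation}\label{decay}
\re h_+\circ\gamma_\tau\leq-\delta\quad\text{on the compact set }\Sigma_0\cap\operatorname{supp}\chi .
\end{equation}
Note also that $\chi\circ\gamma_t=\chi$.

Now fix $m$. For small real $s$ put $j_s(z)=(z,s\chi e^{mh_+},0)$, and let $\psi_s$ be given by lemma \ref{moser}. Define
\[
f_{t,s}=j_s\circ\psi_s\circ\gamma_t\ \text{ on }\Sigma_0,\qquad f_{t,s}=f\ \text{ elsewhere}.
\]
For small $s$ these are isotropic embeddings in $\mathcal{U}$, and $f_{t,0}=f_t$.

We claim that the family is leafwise in $t$. The vector $\partial_tf_{t,s}$ is tangent to $j_s(B)$, and it vanishes outside $\Sigma_0\cap\operatorname{supp}X$. For small $s$ we have $\psi_s(\operatorname{supp}X)\subset O$. So wherever this vector is nonzero, the knot lies locally in $j_s(O)$. This is a complex submanifold of dimension $k$, because $\chi=1$ on $O$. Its tangent space along the totally real knot is therefore $T_{f_{t,s}}$, which proves the claim.

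Similarly $T_{f_t}=TB$ over $\Sigma_0$. Hence the variation of $\psi_s$ does not contribute to (\ref{variation}), and
\[
\partial_sf_{t,s}|_{s=0}\equiv\chi\,e^{mh_+\circ\gamma_t}\,\partial_{w_1}\mod T_{f_t}.
\]
At $t=0$ this is $u_m$. The embedding $f_\tau$ does not depend on $m$. By invariance, the continuity of $\|\cdot\|_{f_\tau}$ and (\ref{decay}), there is an $l'$ with
\[
\|u_m\|_f=\big\|\chi\,e^{mh_+\circ\gamma_\tau}\partial_{w_1}\big\|_{f_\tau}=O(m^{l'}e^{-\delta m}).
\]

Thus $\|u_m\|_f\|v_m\|_f$ decays exponentially, while $|\re\Omega^{\K}(u_m,v_m)|$ is comparable to $m^{-k/2}$ by (\ref{pairing}). This contradicts the assumed inequality.

Finally, a hyperk\"ahler metric $G$ would satisfy $\re\Omega^{\K}=G(I\cdot,\cdot)$ with $I$ an isometry. Its norms would then satisfy the inequality with $C_f=1$.
\end{proof}

\bigskip

\begin{proof}[Proof of lemma \ref{dense}]
Take $f\in\mathcal{U}$, and choose $l\geq1$ so that $\mathcal{U}$ contains a $C^l$-neighborhood of $f$ in $\mathcal{I}$. Since $f$ is totally real, there are holomorphic coordinates, centered at a point of $f(\Sigma)$, in which the knot is
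\[
z=x+ig(x),\qquad w=R(x),\qquad g,R=O(|x|^2).
\]
On the knot, $z^\alpha=x^\alpha+O(|x|^{|\alpha|+1})$. By induction on the degree there is a holomorphic polynomial map $P$ with $R(x)-P(x+ig(x))=O(|x|^{l+2})$. Replacing $w$ by $w-P(z)$, we may assume $R=O(|x|^{l+2})$.

Let $B\subset\mathbb{C}^k$ be a small ball about $0$, and let $\chi$ be a compactly supported function equal to $1$ near $0$. On $B$ put
\[
j_0(z)=(z,R(\re z)),\qquad j_\epsilon(z)=\big(z,(1-\chi(z/\epsilon))R(\re z)\big).
\]
The image of $j_0$ contains a neighborhood of $0$ in the knot. It is tangent to $\{w=0\}$ at $0$, so $j_0^*\omega$ is symplectic. Moreover $\|j_\epsilon-j_0\|_{C^{l+1}}=O(\epsilon)$.

Let $\psi_\epsilon$ be given by lemma \ref{moser}. Replace $f$ by $j_\epsilon\psi_\epsilon j_0^{-1}f$ on $f^{-1}(j_0(B))$. This gives isotropic embeddings which tend to $f$ in $C^l$, so they lie in $\mathcal{U}$ for small $\epsilon$. Since $\psi_\epsilon(0)=0$ and $j_\epsilon(z)=(z,0)$ near $0$, each of them lies in $\{w=0\}$ near the origin.
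\end{proof}

\section{Concluding Remarks}

Knot spaces have no local symplectic invariants, and neither do transverse pairs of the Lagrangians $\K_\Sigma C$. This provides the local model for the intersection theory of branes proposed in \cite{LL}. Proposition \ref{darboux} is not tied to first derivatives. It applies equally to closed forms $\int\langle a(x,y,\dots,\nabla^my)u,v\rangle$ of any order $m$, with $a$ invertible.

By theorem \ref{A}, each point of the knot space of a $G_2$- or $Spin(7)$-manifold has a neighborhood on which $\omega^{\K}$ is the K\"ahler form of a flat metric. So the word ``pointwise'' cannot be removed from theorem \ref{B}. We have not determined whether a compatible integrable structure, necessarily not pointwise, can exist on the whole knot space.

Lee and Leung suggest viewing mirror symmetry as a twistor rotation of $\hat\K_\Sigma M$. By theorems \ref{C} and \ref{D}, a hyperk\"ahler rotation exists on each of our slices but never on the quotient. Such an interpretation would therefore need extra data, for instance a choice of slice.

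\end{document}
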